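# Divergence of projective structures and normal families of solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of Kapovich's divergence theorem: if projective structures on a closed surface diverge while their complex structures stay in a compact subset of Teichmüller space, then their monodromies diverge in the character variety. The tools are the Cayley–Hamilton identity, Montel's theorem and the maximum principle. A few more lines recover the known rate of divergence.

## 1. Introduction

Let $\Sigma_g$ be a closed oriented surface of genus $g>1$, let $T_g$ be its Teichmüller space, and let $P_g$ be the space of marked $\mathbf{CP}^1$-structures on it. The Schwarzian derivative identifies $P_g$ with the bundle $\pi:Q_g\to T_g$ of holomorphic quadratic differentials (see Hejhal [H]). Each $q\in P_g$ has a monodromy $\operatorname{mon}(q):\pi_1\Sigma_g\to \mathrm{PSL}(2,\mathbf C)$, defined up to conjugation. The divergence theorem says that $\operatorname{mon}(q_n)$ diverges whenever $q_n$ diverges over a compact subset of $T_g$.

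Several proofs are known. Kapovich [Ka] outlined one for a fixed Riemann surface, and it was completed by Gallo, Kapovich and Marden [GKM, Theorem 11.4.1]. It rests on unstable holomorphic vector bundles, semicontinuity of cohomology, and the injectivity of the monodromy map on a fiber of $\pi$. Wentworth [W] treats opers of every rank. Tanigawa [Tg] works in the space of non-elementary representations, using Thurston's parametrization, pleated surfaces, a pants decomposition theorem and an extremal length inequality. Dumas [D] obtains the rate of divergence from Epstein surfaces in $\mathbf H^3$. Tan [Tn] extends the theorem and the rate to families of equations with regular singularities, by means of asymptotic analysis and actions on trees.

The purpose of this note is to prove the theorem without any of this machinery. The idea is that a quadratic differential $\phi$ can be recovered from a single nonzero solution of $y''+\frac12\phi y=0$, as
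$$\phi=-2y''/y,$$
and that this formula is unaffected by rescaling $y$. When the traces of the monodromies are bounded, the Cayley–Hamilton identity shows that suitably rescaled solutions form a normal family with nonzero limits. The differentials then have a convergent subsequence.

The closest earlier argument is that of [Ka] and [GKM], for a limit of normalized holomorphic sections also lies behind semicontinuity. There one has to produce a limiting representation and show that it comes from an unbranched projective structure. Here we take only the limit of one scalar function. Thus no degree computation or injectivity theorem is needed, and elementary representations require no separate treatment.

## 2. Solutions and traces for monodromy representations

We begin with the classical description of $Q_g$ and of the monodromy (see [H] and [GKM, §1.3]).

Fix standard generators $a_1,\dots,a_{2g}$ of $\pi_1\Sigma_g$. A point of $T_g$ is represented by a normalized marked Fuchsian group $\Gamma$ acting on the unit disk $\Delta$. A point over it in $Q_g$ is a pair $q=(\Gamma,\phi)$, where $\phi$ is holomorphic on $\Delta$ and $\phi(\gamma z)\gamma'(z)^2=\phi(z)$ for all $\gamma\in\Gamma$. Convergence in $T_g$ is convergence of the marked generators. Convergence in $Q_g$ requires in addition that the functions $\phi$ converge locally uniformly.

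By a *solution for $q$* we mean a holomorphic function on $\Delta$ satisfying
$$y''+\tfrac12\phi\,y=0. \tag{1}$$
The solutions form a two-dimensional vector space, and the ratio of a basis $u_1,u_2$ is a developing map of $q$.

For $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in \mathrm{SU}(1,1)$, put
$$(y|\gamma)(z)=(cz+d)\,y(\gamma z).$$
This is a right action, and $(y|\gamma)''(z)=(cz+d)^{-3}y''(\gamma z)$. Hence, if $\gamma$ represents an element of $\Gamma$, the map $y\mapsto y|\gamma$ sends solutions to solutions. It also preserves the Wronskian of two solutions, which is a constant. For the column vector $u=(u_1,u_2)^t$ we therefore have
$$u|\gamma=\rho(\gamma)\,u, \tag{2}$$
where $\rho$ is a homomorphism to $\mathrm{SL}(2,\mathbf C)$ from the preimage of $\Gamma$ in $\mathrm{SU}(1,1)$. Taking the ratio of the two components in (2) shows that $\pm\rho(\gamma)$ is the monodromy of $q$ along $\gamma$.

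A *word* will mean a word, not necessarily reduced, in the $4g$ letters $a_1^{\pm1},\dots,a_{2g}^{\pm1}$. We choose matrices in $\mathrm{SU}(1,1)$ for the generators of $\Gamma$. Every word $w$ then determines a matrix, so $y|w$ and $\rho(w)$ make sense.

**Definition 2.1.** Let $W$ be the finite set of words in which no letter occurs twice. For $q\in P_g$, put
$$\tau(q)=\max_{v\in W}\,\bigl|\operatorname{tr}\operatorname{mon}(q)(v)\bigr|.$$

The absolute value removes the ambiguity of sign. Since $W$ contains the empty word, $\tau(q)\ge2$.

**Lemma 2.2.** *Let $y$ be a solution for $q$ and let $w$ be a word of length at most $\ell$. Then, at every point of $\Delta$,*
$$\bigl|\,y|w\,\bigr|\le(1+\tau(q))^{\ell}\,\max_{v\in W}\bigl|\,y|v\,\bigr|.$$

*Proof.* We use induction on $\ell$. There is nothing to prove if $w\in W$. Otherwise choose two occurrences of the same letter as close together as possible, and write $w=\alpha s\beta s\delta$, where $s$ is that letter. By this choice, $s\beta\in W$.

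As a group element, $w=\alpha(s\beta)^2\beta^{-1}\delta$. The Cayley–Hamilton identity $A^2=(\operatorname{tr}A)A-I$ for $A=\rho(s\beta)$ gives
$$\rho(w)=\operatorname{tr}\rho(s\beta)\cdot\rho(\alpha s\delta)-\rho(\alpha\beta^{-1}\delta).$$
Since $y$ is a linear combination of $u_1$ and $u_2$, it follows from (2) that
$$y|w=\operatorname{tr}\rho(s\beta)\cdot y|(\alpha s\delta)-y|(\alpha\beta^{-1}\delta).$$
Both $\alpha s\delta$ and $\alpha\beta^{-1}\delta$ are shorter than $w$, and $|\operatorname{tr}\rho(s\beta)|\le\tau(q)$. This completes the induction. ∎

*Remark.* Shortening a word at a repeated letter is the classical device for showing that trace rings are finitely generated; see Culler and Shalen [CS, §1.4]. We have applied it to solutions in place of traces.

Consequently, a solution is controlled everywhere by its size on one fixed disk.

**Lemma 2.3.** *Let $q_n=(\Gamma_n,\phi_n)$ be a sequence such that $\pi(q_n)$ converges in $T_g$. There is $r\in(0,1)$ with the following property. For each $R<1$ there is $k>0$ such that, for all large $n$, every solution $y$ for $q_n$ satisfies*
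$$\max_{|z|\le R}|y|\le\tau(q_n)^k\max_{|z|\le r}|y|.$$

*Proof.* Let $\Gamma$ be the limit group, and choose the matrices of the generators so that they converge. For each word $w$, its matrix $w_n$ for $\Gamma_n$ then converges to its matrix $w_\infty$ for $\Gamma$. Since $\Delta/\Gamma$ is compact, there is an open disk $B$, relatively compact in $\Delta$, whose $\Gamma$-translates cover $\Delta$. Since $W$ is finite, there is $r<1$ such that $v_n(B)\subset\{|z|\le r\}$ for all $v\in W$ and all $n$.

Given $R$, take a finite set $W'$ of words, of length at most $\ell$ say, such that the open disks $w_\infty(B)$, $w\in W'$, cover $\{|z|\le R\}$. For large $n$ the disks $w_n(B)$ cover it too. On $B$, the factors $|cz+d|$ of the matrices $w_n$, $w\in W\cup W'$, lie between $1/C$ and $C$ for some $C$ independent of $n$. So for $\zeta\in B$ and $w\in W'$, Lemma 2.2 gives
$$|y(w_n\zeta)|\le C\,|(y|w_n)(\zeta)|\le C^2(1+\tau(q_n))^\ell\max_{|z|\le r}|y|.$$
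As $\tau(q_n)\ge2$, the factor $C^2(1+\tau(q_n))^\ell$ is at most a fixed power of $\tau(q_n)$. ∎

## 3. Divergence of monodromies

A sequence is said to *diverge* if it eventually leaves every compact set. We now prove the divergence theorem, in the form stated in [Tg, Theorem 3.1].

**Theorem 3.1** ([Ka], [GKM], [Tg]). *Let $K\subset T_g$ be compact, and let $\{q_n\}$ be a diverging sequence in $P_g$ with $\pi(q_n)\in K$ for all $n$. Then $\tau(q_n)\to\infty$. In particular, the monodromies $\operatorname{mon}(q_n)$ diverge.*

The last assertion holds in the space of all representations modulo conjugation, elementary ones included, and also in the character variety. Indeed, the formula for $\tau$ defines a continuous function on each of these spaces, and such a function is bounded on compact sets.

*Proof.* Suppose that $\tau(q_n)$ does not tend to infinity. Passing to a subsequence, we may assume that $\tau(q_n)$ is bounded and that $\pi(q_n)$ converges. Write $q_n=(\Gamma_n,\phi_n)$ and take $r$ as in Lemma 2.3. Choose any nonzero solution $y_n$ for $q_n$, scaled so that
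$$\max_{|z|\le r}|y_n|=1.$$

By Lemma 2.3, the sequence $\{y_n\}$ is bounded on every compact subset of $\Delta$. By Montel's theorem, after passing to a further subsequence, it converges locally uniformly to a holomorphic function $y$. We have $\max_{|z|\le r}|y|=1$, so $y$ is not identically zero.

There are therefore circles $|z|=R$, with $R$ arbitrarily close to $1$, on which $y$ has no zeros. On each of them
$$\phi_n=-2y_n''/y_n$$
converges uniformly. The $\phi_n$ are holomorphic, so by the maximum principle they converge uniformly inside the circle as well. Thus $\phi_n$ converges locally uniformly on $\Delta$, and its limit is a quadratic differential for the limit of the groups $\Gamma_n$. This means that our subsequence of $\{q_n\}$ converges in $P_g$, contrary to the hypothesis. ∎

Lemma 2.3 also yields the rate of divergence, which is due to Dumas [D] for a fixed surface and to Tan [Tn] for families. We use the standard passage from a doubling estimate to a Bernstein-type inequality for derivatives. For $q=(\Gamma,\phi)$, put $\|q\|=\sup_\Delta(1-|z|^2)^2|\phi(z)|$.

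**Theorem 3.2** ([D], [Tn]). *For each compact $K\subset T_g$ there is a constant $C$ such that $\|q\|^{1/2}\le C\log\tau(q)$ whenever $\pi(q)\in K$.*

*Proof.* Otherwise there are $q_n=(\Gamma_n,\phi_n)$ over $K$ with $\|q_n\|^{1/2}/\log\tau(q_n)\to\infty$. The unit sphere bundle of $Q_g$ over $K$ is compact. So we may assume that $\pi(q_n)$ converges and that $\phi_n/\|q_n\|$ converges locally uniformly to some $\psi\not\equiv0$.

Enlarge the radius $r$ of Lemma 2.3 so that $\psi$ has no zeros on $|z|=r$, and fix $R\in(r,1)$. Normalize solutions $y_n$ as in the preceding proof. By Lemma 2.3, for large $n$ we have $|y_n|\le e^{N_n}$ on $|z|\le R$, where $N_n=k\log\tau(q_n)$. Increasing $k$, we may assume that $N_n\ge1$.

Hadamard's three circles theorem gives $|y_n|\le e$ on $|z|\le r(R/r)^{1/N_n}$. This disk contains $|z|\le r+b/N_n$, where $b=r\log(R/r)$. By the maximum principle there is a point $z_n$ with $|z_n|=r$ and $|y_n(z_n)|=1$. Equation (1) and Cauchy's estimate now give
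$$|\phi_n(z_n)|=2|y_n''(z_n)|\le 4e\,N_n^2/b^2.$$
On the other hand, $|\phi_n(z_n)|\ge\frac12\|q_n\|\min_{|z|=r}|\psi|$ for large $n$. Hence $\|q_n\|^{1/2}/\log\tau(q_n)$ is bounded, a contradiction. ∎
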